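\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\lst}{\mathbf a}
\newcommand{\cone}{\mathcal C}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\polylog}{polylog}

\title{Beyond the $1/m$ Barrier: Nearly Optimal Approximate Nash Equilibria in Many-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For general normal-form games with $m$ players, the known polynomial-time algorithms compute approximate Nash equilibria with error $1-O(1/m)$, and recent work has concentrated on the constant in this bound. We show that $1/m$ is the wrong rate unless the number $n$ of actions per player is exponential in $m$. A deterministic algorithm finds an equilibrium with error
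\[
1-\frac{1}{10\lceil\log_2(mn)\rceil}
\]
in time nearly linear in the size of the payoff tables, using two actions per player. For $n$ polynomial in $m$, this improves the distance from the trivial error exponentially. We also prove that the new rate is nearly optimal. Assuming the Exponential Time Hypothesis and the PCP conjecture for $\mathsf{PPAD}$, no polynomial-time algorithm guarantees error $1-(\log\log n)^{C}/\log n$, for a suitable constant $C$, even when $m\le n$. Both bounds extend to a trade-off between time and accuracy that is tight up to powers of $\log\log n$. The algorithm smooths the game toward a fixed profile and scans for a pure approximate equilibrium of the result. The lower bound comes from a hardness amplification in which teams of $k$ players raise the regret to $1-O(\log k/k)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every finite game has a Nash equilibrium~\cite{Nash}, but finding one is $\mathsf{PPAD}$-complete already for two players~\cite{DGP,CDT}. It is therefore natural to settle for an $\varepsilon$-approximate equilibrium: with payoffs in $[0,1]$, a mixed profile from which no unilateral deviation gains more than $\varepsilon$. The basic problem is to locate the least $\varepsilon$ that polynomial time can guarantee.

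For two players, supports of size two give error $1/2$~\cite{DMP}. The descent method of Tsaknakis and Spirakis~\cite{TS} gives $0.3393$, and its refinements reach $1/3$~\cite{DFM} and about $0.31$~\cite{LiLi}. Any constant error is attainable in quasipolynomial time by the sampling method of Lipton, Markakis, and Mehta~\cite{LMM}. Rubinstein~\cite{Rub} showed that this time is necessary for some constant error, under the Exponential Time Hypothesis (ETH) for $\mathsf{PPAD}$. Golowich~\cite{Gol} treats errors that tend to zero.

For $m$ players, far less can be guaranteed. Briest, Goldberg, and R\"oglin~\cite{BGR} and H\'emon, de Rougemont, and Santha~\cite{HRS} obtained error $1-1/m$ by adding players one at a time. They also showed that constant supports cannot do better when $m$ is fixed and the number $n$ of actions grows. Tang, Ding, and Fang~\cite{TDF} recently made the first improvement in the coefficient of $1/m$. Their descent-and-repair algorithm achieves $1-\sigma/m$ for every $\sigma<\sigma_\star\approx1.5867$ and all large $m$, in time polynomial in the length of the payoff tables. On the negative side, Deng, Li, Wang, and Zhang~\cite{DLWZ} proved under ETH for $\mathsf{PPAD}$ that every fixed error below one is hard for some constant number of players.

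These negative results concern games whose action sets are enormous compared with the number of players. They say little about games with many players and moderately many actions. In that regime, the sampling bound of Babichenko, Barman, and Peretz~\cite{BBP} gives any constant error, but in superpolynomial time. Arieli and Babichenko~\cite{AB} obtain polynomial time when $n$ is constant and a fraction of the players may be left unsatisfied. This leaves the question behind~\cite{TDF} open at the level of the rate:

\begin{quote}
\emph{Must the polynomial-time guarantee deteriorate like $1/m$ as players are added? If not, what is the true rate?}
\end{quote}

We show that the deterioration is at most logarithmic, and we determine the worst-case rate for $m\le n$ up to powers of $\log\log n$.

\subsection{Our Results}

Following~\cite{TDF}, we call one minus the maximum regret of a profile its \emph{satisfaction}. Satisfaction $\delta$ thus means error $1-\delta$. We write $B$ for the bit length of the input and $N\le B$ for the number of pure profiles. Logarithms are binary unless written $\ln$.

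\begin{theorem}[Logarithmic Guarantee]
\label{thm:alg}
Consider an $m$-player game with at most $n$ actions per player and rational payoffs in $[0,1]$, and put $\Lambda=\lceil\log(mn)\rceil$. For every integer $1\le t\le4\Lambda$, Algorithm~\ref{alg:main} computes a
\[
\Bigl(1-\frac{t}{10\Lambda}\Bigr)\text{-approximate Nash equilibrium}
\]
with supports of size at most $t+1$. It is deterministic and takes time $(B+N^t)\polylog B$, which is nearly linear for $t=1$.
\end{theorem}

The case $t=1$ beats $1-\sigma_\star/m$ whenever $\Lambda\le m/16$. The coefficient of $1/m$ becomes unbounded when $n=2^{o(m)}$. For $n=m^{O(1)}$, the satisfaction rises from $\Theta(1/m)$ to $\Omega(1/\log m)$.

For $m\le n$ and fixed $\alpha\in[0,1)$, the theorem gives satisfaction $\Omega(1/(\log n)^{1-\alpha})$ in time $B^{O((\log n)^\alpha)}$. Our second result shows that this whole trade-off is nearly optimal.

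\begin{theorem}[Nearly Matching Lower Bound]
\label{thm:hard}
Assume ETH and PCP for $\mathsf{PPAD}$ (Hypothesis~\ref{hyp}). There is a constant $C$ such that, for every fixed rational $\alpha\in[0,1)$, no deterministic algorithm running in time $B^{O((\log n)^\alpha)}$ guarantees satisfaction
\[
\frac{(\log\log n)^C}{(\log n)^{1-\alpha}}
\]
in all games with $m\le n$ players and $n$ actions each, for all large $n$.
\end{theorem}

Taking $\alpha=0$, the best polynomial-time error for games with $m\le n$ is $1-(\log n)^{-1+o(1)}$. The hard games have $m=2^{\Theta((\log\log n)^3)}$ players, so on them the optimal satisfaction is superpolynomially larger than $1/m$.

Two further results complete the picture. ETH for $\mathsf{PPAD}$ alone rules out satisfaction $(\log n)^{-\kappa}$ for some $\kappa>0$ (Proposition~\ref{prop:eth}). Unconditionally, for $m\le n$ and $2\le t\le\log n$, the best satisfaction that supports of size $t$ can guarantee is $\Theta(\max\{1/m,\,t/\log n\})$ (Subsection~\ref{subsec:support}).

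\subsection{Overview of Our Techniques}

\paragraph{Smoothing Toward a Fixed Profile.}
A player obtains satisfaction of order $p$ by putting probability $p$ on a roughly optimal action. One-player extension arranges this by giving the players disjoint events on which to be optimal, which forces $p\le1/m$. We instead let all players move at once. Each keeps an arbitrary default action with probability $1-p$ and uses a chosen action with probability $p$. The choices form a game of their own, and we sample one pure profile from an exact equilibrium of that game. Each sampled action is read with probability only $p$, so every payoff concentrates like an average of $1/p$ independent samples, however many players there are. The value $p\approx1/\log(mn)$ then pays for a union bound over all deviations.

This builds on the sampling arguments of~\cite{LMM,BBP}; for $p=1$ it is the argument of~\cite{BBP}. It is also related to purification in Lipschitz games~\cite{AS}, which needs a Lipschitz constant below $1/\sqrt m$ and so does not apply here. The concentration bound that we use is a weighted form of the read-$k$ inequality of Gavinsky, Lovett, Saks, and Srinivasan~\cite{GLSS}.

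\paragraph{Contests Among Teams.}
For the lower bound, we replace each player of a hard graphical game by a team of $k$ contestants. Each contestant submits one action for each of $O(\log k)$ rounds. In every round, each team is represented by a delegate drawn by multiplicative weights, and contestants are scored against the delegates of neighboring teams. Only the top $O(\log k)$ scorers of a team are paid. If no round yields an approximate equilibrium, then in some team a contestant who always best responds is almost surely paid.

The idea of submitting a sequence of actions and reweighting toward high scorers is due to Deng et al.~\cite{DLWZ}. Their analysis compares a sampled population with its expectation. With $k$ players this costs an error $K/\sqrt k$, where $K$ depends on the number of rounds, so it cannot reach satisfaction near $1/k$. We remove this error altogether. By reassigning teams to vertices in every round, we make the delegates that a team faces \emph{exactly} independent of one another and of the team's past.

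\paragraph{Birthday Repetition with Many Players.}
The contest must start from a game in which each player's mixed strategy carries about $\log^2n$ bits of a hard instance. For two players, such a game is given by the birthday repetition of Babichenko, Papadimitriou, and Rubinstein~\cite{BPR}, which uses ideas from~\cite{AIM,Alt}. We give a version with arbitrarily many players. It supplies enough teams for the reassignment and wastes none of them on duplicated information.

\paragraph{Organization of the Paper.}
Section~\ref{sec:pre} fixes notation and states the hardness assumptions. Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:analysis} proves Theorem~\ref{thm:alg} and the support bound. Section~\ref{sec:lower} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Problem Setup and Preliminaries}
\label{sec:pre}

Player $i\in[m]$ has an action set $A_i$ and a rational payoff table $u_i:\prod_jA_j\to[0,1]$, which is listed explicitly. Players with a single action can be deleted, so we assume $2\le|A_i|\le n$. Then $N=\prod_i|A_i|\ge2^m$. Payoffs extend multilinearly to mixed profiles, and $e_a$ denotes the point mass on $a$. Define
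\[
\reg_i(x)=\max_{b\in A_i}u_i(b,x_{-i})-u_i(x),
\qquad
\sat(x)=1-\max_i\reg_i(x).
\]
The \emph{average regret} of $x$ is the mean of $\reg_i(x)$ over all players.

A \emph{graphical game} of degree $\Delta$ has an undirected graph of maximum degree at most $\Delta$ on its players. Each payoff lies in $[0,1]$ and depends only on the actions of the player and her neighbors. In a \emph{binary polymatrix game}, each node $v$ of a graph chooses a bit $a_v$ and receives $U_v(a)=\sum_{w\sim v}P_{vw}(a_v,a_w)$, where $P_{vw}$ takes values in $[0,1]$.

ETH for $\mathsf{PPAD}$ asserts that \textsc{End-of-Line} instances of size $s$ require deterministic time $2^{\widetilde\Omega(s)}$. The PCP conjecture for $\mathsf{PPAD}$ asserts a quasilinear reduction from \textsc{End-of-Line} to generalized circuits in which a constant fraction of the gates may fail. Both are from~\cite{BPR}. A proof of the second has been announced~\cite{OpenAI}, but we keep it as an assumption. We use the two conjectures in the following form.

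\begin{hypothesis}[ETH and PCP for $\mathsf{PPAD}$]
\label{hyp}
There are a rational $\varepsilon_0\in(0,1)$ and an integer $c\ge1$ such that no deterministic algorithm solves the following problem in time $2^{O(d/\log^cd)}$. Given a binary polymatrix game with $d$ nodes, maximum degree three, and payoffs of constant bit length, find a profile of average regret at most $\varepsilon_0$.
\end{hypothesis}

Indeed, by~\cite[Theorem~2]{BPR}, the conjectures give constants $\varepsilon',\delta'>0$ such that, in degree-three binary polymatrix games, time $2^{\widetilde\Omega(d)}$ is needed to make all but a $\delta'$ fraction of the regrets at most $\varepsilon'$. Average regret $\varepsilon'\delta'$ achieves this by Markov's inequality. Rounding the payoffs to constant precision costs a further factor of two.

The following lemma is a weighted version of the bound in~\cite{GLSS}, with the same entropy proof.

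\begin{lemma}[Concentration for Rarely Read Variables]
\label{lem:read}
Let $Z_1,\ldots,Z_K$ be independent random variables with finite ranges. Let $\omega$ range over a finite set with probability weights $\pi_\omega$, and let $f_\omega(Z)\in[-1,1]$ depend only on the coordinates in $S_\omega\subseteq[K]$. Suppose that $\sum_{\omega:\,j\in S_\omega}\pi_\omega\le\theta$ for every $j$. Then $F=\sum_\omega\pi_\omega f_\omega$ satisfies, for all $\epsilon>0$,
\[
\Pr[F\ge\E F+\epsilon]\le\exp\bigl(-\epsilon^2/(2\theta)\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ be the law of $Z$. Assume that the event has probability $\lambda>0$, and let $Q$ be $P$ conditioned on it. The relative entropy is $D(Q\|P)=\ln(1/\lambda)$. For $T\subseteq[j-1]$, put
\[
\kappa(j\mid T)=\E_Q\,D\bigl(Q(Z_j\in\cdot\mid Z_T)\,\big\|\,P_j\bigr),
\qquad \kappa_j=\kappa(j\mid[j-1]).
\]
Convexity of relative entropy gives $\kappa(j\mid T)\le\kappa_j$. Since $P$ is a product law, the chain rule gives $\sum_j\kappa_j=\ln(1/\lambda)$ and, for the marginals on any set $S$,
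\[
D(Q_S\|P_S)=\sum_{j\in S}\kappa(j\mid S\cap[j-1])\le\sum_{j\in S}\kappa_j .
\]
Hence $\sum_\omega\pi_\omega D(Q_{S_\omega}\|P_{S_\omega})\le\theta\ln(1/\lambda)$. By the inequalities of Pinsker and Jensen,
\[
\epsilon\le\E_QF-\E_PF\le\sum_\omega\pi_\omega\sqrt{2D(Q_{S_\omega}\|P_{S_\omega})}\le\sqrt{2\theta\ln(1/\lambda)}.\qedhere
\]
\end{proof}

\section{The Smooth-and-Scan Algorithm}
\label{sec:algo}

Fix $1\le t\le4\Lambda$, and set
\[
\theta=\frac1{4\Lambda},\qquad p=t\theta\le1 .
\]
Choose an arbitrary default action $a_j^0$ for each player $j$. A \emph{list} $\lst_j=(a_j^1,\ldots,a_j^t)\in A_j^t$ determines the mixed strategy
\begin{equation}
\label{eq:lazy}
x_j(\lst_j)=(1-p)\,e_{a_j^0}+\theta\sum_{s=1}^te_{a_j^s}.
\end{equation}
Let $\hat u_i$ be $u_i$ rounded down to a multiple of $1/100$; this serves only to keep the numbers short. The \emph{smoothed table} of player $i$ is
\begin{equation}
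\label{eq:table}
V_i(b,\lst_{-i})=\hat u_i\bigl(b,(x_j(\lst_j))_{j\ne i}\bigr).
\end{equation}
A profile of lists $\lst$ is \emph{stable} if
\begin{equation}
\label{eq:stable}
V_i(b,\lst_{-i})-\frac1t\sum_{s=1}^tV_i(a_i^s,\lst_{-i})\le0.59
\qquad\text{for all }i\in[m],\ b\in A_i .
\end{equation}
For $t=1$, this says that $\lst$ is a pure $0.59$-approximate equilibrium of the game with payoff tables $V_i$.

\begin{algorithm}[ht]
\caption{Smooth-and-Scan}
\label{alg:main}
\begin{algorithmic}[1]
\For{each player $i$}
\State $V_i\gets\hat u_i$.
\For{each player $j\ne i$}
\State Replace axis $A_j$ of $V_i$ by the axis $A_j^t$, with entries
\Statex \qquad\qquad\qquad $(1-p)\,V_i(\ldots,a_j^0,\ldots)+\theta\sum_{s=1}^tV_i(\ldots,a_j^s,\ldots)$.
\EndFor
\State Record $\max_bV_i(b,\lst_{-i})$ for every $\lst_{-i}$.
\EndFor
\State Scan $\prod_jA_j^t$ for a profile $\lst$ that satisfies~\eqref{eq:stable}.
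\State \Return $(x_j(\lst_j))_{j\in[m]}$.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the Algorithm}
\label{sec:analysis}

We first show that the scan succeeds. We then derive the guarantee and the running time, and show that no profile with the same support size can do asymptotically better.

\subsection{Existence of a Stable Profile}

\begin{proposition}
\label{prop:stable}
Every game has a stable profile of lists.
\end{proposition}

\begin{proof}
Consider the auxiliary game with action sets $A_i$ in which the pure profile $a$ pays player $i$
\[
\hat u_i\bigl(a_i,((1-p)e_{a_j^0}+p\,e_{a_j})_{j\ne i}\bigr).
\]
Let $y$ be a Nash equilibrium of this game, and put $\bar x_j=(1-p)e_{a_j^0}+p\,y_j$. By multilinearity, every action in the support of $y_i$ maximizes $\hat u_i(\cdot,\bar x_{-i})$.

Draw all entries $a_j^s\sim y_j$ independently, for $j\in[m]$ and $s\in[t]$. Fix a player $i$ and an action $b$, and condition on $\lst_i$. For a pure profile $z$ of the opponents, let
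\[
f(z)=\hat u_i(b,z)-\frac1t\sum_{s=1}^t\hat u_i(a_i^s,z)\in[-1,1].
\]
Let $\omega=(\omega_j)_{j\ne i}$ have independent coordinates, each equal to $0$ with probability $1-p$ and to each $s\in[t]$ with probability $\theta$. The left side of~\eqref{eq:stable} is then
\[
F=\E_\omega f\bigl((a_j^{\omega_j})_{j\ne i}\bigr).
\]
Its expectation over the opponents' lists is the expectation of $f$ under $\bar x_{-i}$. This is at most zero, because every $a_i^s$ is a best response to $\bar x_{-i}$. Each variable $a_j^s$ is read with probability $\theta$, so Lemma~\ref{lem:read} gives
\[
\Pr[F>0.59]\le\exp(-2\cdot0.59^2\,\Lambda)<2^{-\Lambda}\le\frac1{mn}.
\]
Here we used $2\cdot0.59^2=0.6962>\ln2$. There are at most $mn$ pairs $(i,b)$, so with positive probability all inequalities~\eqref{eq:stable} hold.
\end{proof}

The equilibrium $y$ appears only in this proof. The algorithm never computes it.

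\subsection{Guarantee and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By multilinearity, the passes over the axes produce the tables~\eqref{eq:table}. By Proposition~\ref{prop:stable}, the scan finds a stable $\lst$. Let $x$ be the output.

Undoing the rounding changes the left side of~\eqref{eq:stable} by at most $0.01$. Therefore, for all $i$ and $b$,
\begin{align*}
u_i(b,x_{-i})-u_i(x)
&=(1-p)\bigl[u_i(b,x_{-i})-u_i(a_i^0,x_{-i})\bigr]
+p\Bigl[u_i(b,x_{-i})-\frac1t\sum_{s=1}^tu_i(a_i^s,x_{-i})\Bigr]\\
&\le(1-p)+0.6\,p=1-\frac{t}{10\Lambda}.
\end{align*}

Every intermediate table has at most $N^t$ entries, each computed with $O(t)$ operations, and there are $m(m-1)$ passes. With the maxima recorded, testing one profile of lists takes $O(mt)$ operations. All table entries are multiples of $1/(100(4\Lambda)^{m-1})$ and so have $O(m\log\Lambda)$ bits. Since $m$, $t$, and $\Lambda$ are all $O(\log N)$, the total time, including rounding, is $(B+N^t)\polylog B$.
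\end{proof}

\subsection{Optimality of the Support Size}
\label{subsec:support}

The next construction follows the random winner-takes-all games of~\cite{FNS,BGR,HRS}. The multiplayer games in~\cite{BGR,HRS} force supports of size about $(\log n)^{1/(m-1)}$ for error below $1-1/m$. Deciding the winner by pairwise comparisons raises this to order $(\log n)/m$.

\begin{proposition}[Limitation of Small Supports]
\label{prop:support}
Let $n$ be sufficiently large, and suppose that $k=\min\{m,\lfloor\log n/(2t)\rfloor\}\ge2$. There is an $m$-player game with $n$ actions per player in which every profile with supports of size at most $t$ has satisfaction at most $1/k$.
\end{proposition}

\begin{proof}
Only the first $k$ players matter; the others always receive zero. For every two actions belonging to different players among these $k$, toss a fair coin to decide which beats the other. A player receives one if her action beats the other $k-1$ actions played, and zero otherwise. At most one player is paid, so under any mixed profile one of the $k$ has expected payoff at most $1/k$.

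Fix one of the $k$ players and a set of at most $t$ actions for each of the others. Each of her $n$ actions beats all of these independently with probability at least $2^{-tk}\ge n^{-1/2}$. The probability that for some such choice none of her actions does so is at most $kn^{tk}e^{-\sqrt n}$. This is below one for large $n$. Hence there is a game in which each of the $k$ players has a deviation worth one against every profile with supports of size at most $t$.
\end{proof}

Supports of size two always give satisfaction $1/m$~\cite{BGR}. Together with Theorem~\ref{thm:alg} and Proposition~\ref{prop:support}, this proves the bound $\Theta(\max\{1/m,t/\log n\})$ stated in the introduction.

\section{A Nearly Matching Lower Bound}
\label{sec:lower}

The proof has two reductions. Subsection~\ref{subsec:birthday} compresses a polymatrix game into a graphical game with fewer players. Subsections~\ref{subsec:contest} and~\ref{subsec:contest-analysis} amplify the average regret of a graphical game to a maximum regret close to one. Subsection~\ref{subsec:combine} chooses the parameters.

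\subsection{Birthday Repetition with Many Players}
\label{subsec:birthday}

\begin{proposition}[Compression]
\label{prop:birthday}
Let $\ell\ge2$ and $d\ge20\ell^4$. From a binary polymatrix game with $d$ nodes and maximum degree three, one can construct a graphical game $G$ of degree $3\ell^2+1$ with $r=2\lceil2d/\ell^2\rceil$ players and $4^\ell$ actions each. Any profile of $G$ with average regret at most $\gamma$ yields a profile of the polymatrix game with average regret at most $20000\gamma$. Construction and decoding take time polynomial in the size of the payoff tables of $G$ and of the given profile.
\end{proposition}

\begin{proof}
\emph{Blocks.}
We place the nodes into $r/2$ blocks of capacity $\ell^2$, so that no edge lies inside a block and any two blocks are joined by at most one edge. Process the nodes in any order. Put $v$ into a block that is not full, contains no node within distance two of $v$, and is not yet joined to a block containing a neighbor of $v$. At least $d/\ell^2\ge20\ell^2$ blocks are not full, and the other two conditions exclude at most $9+9\ell^2$ blocks, so a choice exists. The neighbors of $v$ placed so far lie in distinct blocks, by the distance condition. Thus both properties are preserved.

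Fill every block to size $\ell^2$ with isolated nodes, and split it into $\ell$ rows of $\ell$ nodes.

\emph{The Game.}
Each block $K$ has two players. The \emph{setter} chooses a row $R$ of $K$ and a bit for each node of $R$. These nodes are \emph{shown}. An edge is \emph{visible} if both its endpoints are shown. If exactly one edge $vw$ with $v\in K$ is visible, let $M_K$ be the value of $P_{vw}$ at the two chosen bits; otherwise let $M_K=0$.

The \emph{guard} chooses a set $T$ of rows of $K$ and plays a version of Alth\"ofer's hide-and-seek game~\cite{Alt} against the setter. With $H_K=\one[R\in T]-|T|/\ell$, the payoffs are
\[
\text{guard: }\ \frac12+\frac{H_K}4,
\qquad\qquad
\text{setter: }\ \frac12-\frac{H_K}4+\frac{M_K}{52}.
\]
They lie in $[0,1]$, and the degree is at most $3\ell^2+1$. Duplicate actions so that every player has exactly $4^\ell$.

\emph{Decoding.}
Let $x$ be a profile of $G$, and write $x_K$ for the strategy of the setter of $K$. For a node $v$, let $y_v$ be the law of its bit given that its row is chosen. For rows that are never chosen, fix all bits to zero. Let $\tau_K$ be the total variation distance between the row distribution of $x_K$ and the uniform distribution.

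Define two strategies for the setter, both choosing a uniform row. The strategy $\tilde x_K$ draws the bits from their conditional law under $x_K$. The strategy $z_K$ gives every node of the row a best response to $y$. Below, $M_K(\cdot)$ denotes an expectation.

\emph{Uniform Rows.}
Suppose that all other setters play $\tilde x$. The $D_R\le3\ell$ edges leaving a row $R$ of $K$ go to distinct blocks. Given that $R$ is chosen, they are therefore visible independently, each with probability $1/\ell$. A given edge is the only visible one with probability $c_R/\ell$, where $c_R=(1-1/\ell)^{D_R-1}\ge1/64$. On that event, the bit of its other endpoint $w$ has law $y_w$. Hence
\begin{equation}
\label{eq:ideal}
M_K(z_K,\tilde x_{-K})-M_K(\tilde x)
=\frac1{\ell^2}\sum_Rc_R\sum_{v\in R}\reg_v(y)
\ge\frac1{64\ell^2}\sum_{v\in K}\reg_v(y).
\end{equation}

\emph{Nonuniform Rows.}
Independently for each block $K$, couple $x_K$ and $\tilde x_K$ so that the two actions differ with probability $\tau_K$. The state of a node is either hidden or shown with a particular bit. Let $\nu_w$ be the probability that the state of $w$ differs under the coupling. At most $2\ell$ nodes of a block are affected at once, so $\sum_{w\in K}\nu_w\le2\ell\tau_K$.

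If the setter of $K$ uses a uniform row, replacing $\tilde x_{-K}$ by $x_{-K}$ changes the expectation of $M_K$ by at most
\[
\epsilon_K=\frac1\ell\sum_{v\in K}\sum_{w\sim v}\nu_w,
\qquad\text{and}\qquad
\sum_K\epsilon_K\le\frac3\ell\sum_w\nu_w\le6\sum_K\tau_K .
\]
Replacing $\tilde x_K$ by $x_K$ changes it by at most $\tau_K$. With~\eqref{eq:ideal}, this gives
\[
M_K(z_K,x_{-K})-M_K(x)\ge\frac1{64\ell^2}\sum_{v\in K}\reg_v(y)-2\epsilon_K-\tau_K .
\]

\emph{Summing the Regrets.}
The guard's best set achieves $\E H_K=\tau_K$, while the deviation $z_K$ makes $\E H_K=0$. The regrets of the two players of $K$ therefore add up to at least
\[
\frac{\tau_K}4+\frac1{52}\Bigl(\frac1{64\ell^2}\sum_{v\in K}\reg_v(y)-2\epsilon_K-\tau_K\Bigr).
\]
Sum over $K$ and use $\sum_K(2\epsilon_K+\tau_K)\le13\sum_K\tau_K$. The terms in $\tau_K$ cancel, leaving
\[
\sum_v\reg_v(y)\le3328\,\ell^2r\gamma\le20000\,d\gamma,
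\]
where we used $\ell^2r\le6d$.
\end{proof}

\subsection{The Contest Game}
\label{subsec:contest}

\begin{theorem}[Amplification]
\label{thm:amp}
Let $\gamma\in(0,1)$ be a fixed rational and $k\ge2$ an integer. Put
\[
L=\lceil64\gamma^{-2}\log k\rceil,\qquad h=\lceil\log(4k/\gamma)\rceil,
\]
and suppose that $h<k$. Let $G$ be a graphical game of degree $\Delta\ge1$ with $r\ge2(\Delta+1)^{2L}$ players and $q\ge2$ actions each. One can construct a normal-form game $\widehat G$ with $m=rk$ players and $n=q^L$ actions each, such that any profile of $\widehat G$ with satisfaction greater than $(h+2)/k$ yields a profile of $G$ with average regret at most $\gamma$. Construction and decoding take time polynomial in $n^m$ and in the lengths of $G$ and of the given profile.
\end{theorem}

The players of $\widehat G$ form $r$ teams of $k$ members. For each round $j\in[L]$ we choose a bijection $\pi_j$ from teams to vertices of $G$. Let $\Gamma_j(g)$ be the set of teams whose vertices are adjacent to $\pi_j(g)$. Define the \emph{cones} of a team $g$ by
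\[
\cone_1(g)=\{g\},\qquad
\cone_{j+1}(g)=\cone_j(g)\cup\bigcup_{g'\in\Gamma_j(g)}\cone_j(g').
\]
The cone $\cone_j(g)$ will contain every team that can influence $g$ before round $j$. The next lemma uses the switching argument of Sauer and Spencer~\cite{SS} for packing two graphs.

\begin{lemma}[Disjoint Cones]
\label{lem:pack}
The bijections can be chosen in polynomial time so that, for every $j$ and $g$, the cones $\cone_j(g')$ with $g'\in\{g\}\cup\Gamma_j(g)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $\pi_1,\ldots,\pi_{j-1}$ are fixed. A team lies in $\cone_j(g)$ exactly when it is reached from $g$ by a walk using at most one edge from each of the rounds $j-1,\ldots,1$, in this order. Counting such walks in both directions shows that each cone has at most $(\Delta+1)^{j-1}$ teams, and that each team lies in at most that many cones.

Join two teams by a red edge if their cones $\cone_j$ meet. The red degree is at most $(\Delta+1)^{2L-2}$. For a candidate $\pi_j$, join two teams by a blue edge if their vertices are at distance one or two. The blue degree is at most $\Delta^2$. It suffices to make no pair both red and blue.

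Suppose that $\{g,g'\}$ has both colors. At most $2\Delta^2(\Delta+1)^{2L-2}<r-1$ teams are reachable from $g$ by a two-step walk with one edge of each color, and $g$ is among them. Choose a team $g''\ne g'$ that is not reachable in this way, and exchange the vertices of $g$ and $g''$. Afterwards, no pair containing exactly one of $g,g''$ has both colors, since such a pair would give a forbidden walk from $g$ to $g''$. All other pairs keep their colors. The number of doubly colored pairs has dropped, so at most $r^2$ exchanges are needed.
\end{proof}

Member $i$ of team $g$ chooses a sequence $a_{g,i}=(a^1_{g,i},\ldots,a^L_{g,i})\in[q]^L$. Given all these sequences, run the following random process. Set $\eta=\gamma/2$ and give every player the weight $w^1_{g,i}=1$. In round $j=1,\ldots,L$:
\begin{enumerate}
\item Each team $g$ uses a fresh coin to draw a delegate $i$ with probability proportional to $w^j_{g,i}$. Let $W^j_g$ be the delegate's $j$th action.
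\item Let $O^j_g=(W^j_{g'})_{g'\in\Gamma_j(g)}$. Every member of $g$ receives a score and a new weight,
\[
X^j_{g,i}=u_{\pi_j(g)}(a^j_{g,i},O^j_g),\qquad
w^{j+1}_{g,i}=w^j_{g,i}\,(1+\eta X^j_{g,i}).
\]
\end{enumerate}
In each team, the $h$ members with the highest total scores $S_{g,i}=\sum_jX^j_{g,i}$ win, with ties broken by index. A player's payoff in $\widehat G$ is her probability of winning.

Given a mixed profile $x$ of $\widehat G$, let $y^j$ be the profile of $G$ in which vertex $\pi_j(g)$ plays the unconditional law of $W^j_g$. The decoder returns whichever of $y^1,\ldots,y^L$ has the least average regret.

There are $k^{rL}\le n^m$ possible sequences of delegates. The payoffs and the profiles $y^j$ can therefore be computed exactly, by enumeration, within the stated time.

\subsection{Analysis of the Contest}
\label{subsec:contest-analysis}

Fix a mixed profile $x$ of $\widehat G$. The \emph{data} of a team are the sampled actions of its members and its $L$ coins. The data of different teams are independent.

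\begin{lemma}[Exact Independence]
\label{lem:indep}
For every team $g$, the following hold.
\begin{enumerate}
\item[(a)] The vectors $O^1_g,\ldots,O^L_g$ are functions of the data of the other teams, and they are mutually independent.
\item[(b)] The vector $O^j_g$ has the product law that $y^j$ gives the neighbors of $\pi_j(g)$, and it is independent of $W^j_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $j$, the weights $w^j_{g,i}$ and the action $W^j_g$ are functions of the data of the teams in $\cone_j(g)$. Part~(b) then follows from Lemma~\ref{lem:pack}. For part~(a), note that $\cone_j(g)$ contains $g$, and also every cone $\cone_{j'}(g')$ with $j'<j$ and $g'\in\Gamma_{j'}(g)$. By Lemma~\ref{lem:pack}, the cones that determine $O^j_g$ are disjoint from all of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Suppose that every $y^j$ has average regret greater than $\gamma$. We show that $\sat(x)\le(h+2)/k$. Since each $\pi_j$ is a bijection, some team $g$ satisfies
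\begin{equation}
\label{eq:badteam}
\sum_{j=1}^L\reg_{\pi_j(g)}(y^j)>\gamma L .
\end{equation}
Fix this team and drop it from the notation. For $a\in[q]^L$, put
\[
\Phi(a)=\sum_{j=1}^L\E\,u_{\pi_j(g)}(a^j,O^j).
\]
Let $a^\star$ maximize $\Phi$, and put $\Phi^\star=\Phi(a^\star)$. By Lemma~\ref{lem:indep}(b), $\Phi^\star$ is the sum over $j$ of the best-response values of $\pi_j(g)$ against $y^j$.

\emph{Step 1: The Team's Best Score Is Low on Average.}
Let $\bar X^j=\sum_iw^j_iX^j_i/\sum_iw^j_i$. The standard multiplicative-weights estimate~\cite{AHK} gives, for every member $i$,
\[
\eta S_i-\frac{\eta^2L}2\le\ln w^{L+1}_i\le\ln\sum_{i'}w^{L+1}_{i'}\le\ln k+\eta\sum_j\bar X^j .
\]
By the choice of $\eta$ and $L$, it follows that $\max_iS_i\le\sum_j\bar X^j+\gamma L/2$.

The quantity $\bar X^j$ is the average of $u_{\pi_j(g)}(W^j,O^j)$ over the team's round-$j$ coin. Lemma~\ref{lem:indep}(b) thus gives $\E\bar X^j=u_{\pi_j(g)}(y^j)$. By~\eqref{eq:badteam}, these values sum to less than $\Phi^\star-\gamma L$.

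By Lemma~\ref{lem:indep}(a), the expectation of $S_i$ given the team's actions is $\Phi(a_i)$. Jensen's inequality now yields
\begin{equation}
\label{eq:lowmax}
\E\max_i\Phi(a_i)\le\E\max_iS_i<\Phi^\star-\frac{\gamma L}2 .
\end{equation}

\emph{Step 2: Few Members Play Well.}
Call $a$ \emph{strong} if $\Phi(a)\ge\Phi^\star-\gamma L/4$. Let $p_i$ be the probability that member $i$ plays a strong action, and let $Y$ count the members who do. We always have
\[
\Phi^\star-\max_i\Phi(a_i)\le\frac{\gamma L}4+L\cdot\one[Y=0],
\]
so~\eqref{eq:lowmax} gives $\Pr[Y=0]>\gamma/4$. The members randomize independently, and hence
\[
\E\,2^Y=\prod_i(1+p_i)\le\prod_i\frac1{1-p_i}=\frac1{\Pr[Y=0]}<\frac4\gamma .
\]
Markov's inequality and the choice of $h$ give $\Pr[Y\ge h]\le1/k$.

\emph{Step 3: A Profitable Deviation.}
Exactly $h$ members win, so some member has payoff at most $h/k$ under $x$. Let her deviate to $a^\star$. By Lemma~\ref{lem:indep}(a), this does not change $O^1,\ldots,O^L$.

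Condition on the actions of her teammates, and consider a teammate whose action is not strong. Her lead over this teammate is a sum of $L$ independent variables in $[-1,1]$, with total mean greater than $\gamma L/4$. By Hoeffding's inequality, the lead fails to be positive with probability at most $\exp(-\gamma^2L/32)\le k^{-2}$.

Thus, with probability at least $1-2/k$, fewer than $h$ teammates play strong actions and she strictly outscores all the rest. In that event she wins. Her regret is therefore at least $1-(h+2)/k$.
\end{proof}

\subsection{Combination of the Reductions}
\label{subsec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\varepsilon_0$ and $c$ be as in Hypothesis~\ref{hyp}, and put $\gamma=\varepsilon_0/20000$ and $C=3c+5$. Suppose that an algorithm as in the theorem exists. Given a polymatrix instance with $d$ nodes, where $d$ is large, set
\[
z=\lfloor(\log d)^{1/3}\rfloor,\qquad \ell=2^z,\qquad
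k=\bigl\lceil\ell^{1-\alpha}/z^{3c+2}\bigr\rceil .
\]
Apply Proposition~\ref{prop:birthday}, which is possible since $d\ge2^{z^3}\ge20\ell^4$. The resulting game has $r=\Theta(d/\ell^2)$ players, degree $\Delta=3\ell^2+1$, and $q=4^\ell$ actions.

In Theorem~\ref{thm:amp} we have $L=\Theta(z)$ and $h=\Theta(z)<k$. Moreover,
\[
2(\Delta+1)^{2L}=2^{O(z^2)}\le2^{z^3-2z}\le r,
\]
so the theorem applies. It produces a game with
\[
\log n=2\ell L=\Theta(\ell z),\qquad m=rk=2^{\Theta(z^3)}\le n,\qquad \log\log n=\Theta(z).
\]
The satisfaction needed for decoding is
\[
\frac{h+2}k=O\Bigl(\frac{z^{3c+3}}{\ell^{1-\alpha}}\Bigr)
=O\Bigl(\frac{(\log\log n)^{3c+4}}{(\log n)^{1-\alpha}}\Bigr).
\]
For large $d$, this is less than the satisfaction that the algorithm guarantees. Decoding its output through both reductions gives a profile of the polymatrix game with average regret at most $\varepsilon_0$.

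It remains to bound the time. The payoff tables of the compressed game have $O(rq^r)$ entries of constant length. Hence the final game has $\log B=O(m\log n)=O(dkz/\ell)$. The logarithm of the total time for construction, solution, and decoding is
\[
O\bigl((\log n)^\alpha\,m\log n\bigr)
=O\Bigl(\frac{dkz^2}{\ell^{1-\alpha}}\Bigr)
=O\Bigl(\frac d{z^{3c}}\Bigr)
=O\Bigl(\frac d{\log^cd}\Bigr).
\]
This contradicts Hypothesis~\ref{hyp}.
\end{proof}

Without the PCP conjecture, we can start from Rubinstein's theorem~\cite[Theorem~1.2]{Rub}. It states that, under ETH for $\mathsf{PPAD}$, there is a constant $\gamma_0>0$ such that finding a $\gamma_0$-approximate equilibrium of a $q\times q$ bimatrix game requires time $q^{\log^{1-o(1)}q}$. This gives a version of the result of~\cite{DLWZ} with vanishing satisfaction.

\begin{proposition}[A Bound from ETH Alone]
\label{prop:eth}
Assume ETH for $\mathsf{PPAD}$. For some $\kappa>0$, no deterministic polynomial-time algorithm guarantees satisfaction $(\log n)^{-\kappa}$ in all games with $m\le n$ players and $n$ actions each, for all large $n$.
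\end{proposition}

\begin{proof}
Take a rational $\gamma\in(0,1)$ with $\gamma\le\gamma_0/2$, and put $\kappa=\gamma^2/600$. Given a $q\times q$ game, let $k=\lfloor(\log q)^{2\kappa}\rfloor$, and let $G$ consist of $4^L$ disjoint copies of the game. Then $\Delta=1$ and $r=2\cdot4^L\le8k^{128/\gamma^2}$, so Theorem~\ref{thm:amp} applies for large $q$.

We have $rkL\le\sqrt{\log q}$, so $m\le n$ and $\widehat G$ has at most $q^{\sqrt{\log q}}$ pure profiles. Since $\log n=L\log q$, we also have $(h+2)/k<(\log n)^{-\kappa}$. The supposed algorithm therefore yields a profile of $G$ with average regret at most $\gamma$. In one of the copies, the two regrets sum to at most $\gamma_0$. The total time is $q^{O(\sqrt{\log q})}$, contradicting Rubinstein's theorem.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We showed that satisfaction $\Omega(1/\log(mn))$ can be guaranteed in nearly linear time for every normal-form game. The rate $1/m$ is therefore confined to games with exponentially many actions. Under ETH and PCP for $\mathsf{PPAD}$, the new rate is optimal in the worst case over games with $m\le n$, up to a power of $\log\log n$, and so is its trade-off with running time.

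Our results leave three questions unanswered. First, the lower bound is proved for $m=2^{\Theta((\log\log n)^3)}$ rather than for every relation between $m$ and $n$, and it loses a power of $\log\log n$. Second, when $m$ is superpolynomial in $n$, we do not know whether the term $\log m$ in Theorem~\ref{thm:alg} is needed. Third, for a fixed number of players and unbounded action sets, our algorithm does not improve on~\cite{TDF}.

\section*{AI Methodology}
The results and the text of this paper were produced by an AI model. No proof relies on computer calculation, and none has been formally verified.

\end{document}
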